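\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\mm}{\mathbf m}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}

\title{Characteristic numbers of curves with fixed complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the maps from a fixed general curve of genus $g$ to $\PP^r$ that meet general linear spaces and are tangent to general hyperplanes. The answer is a closed formula in genus zero numbers, which are given by an explicit recursion. The genus enters as the exponent of a Hessian. The formula is proved in every degree: for all $r$ when $g\le8$, for all $g$ when $r\le3$, and for each $r$ in all but finitely many genera. In particular it gives the characteristic numbers of elliptic curves with fixed $j$-invariant in every projective space.
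\end{abstract}
\maketitle

\section{Introduction}

The characteristic numbers of a family of curves in $\PP^r$ count the members that meet given general linear spaces and touch given general hyperplanes. This paper concerns the curves whose normalization is one fixed curve $C$ of genus $g$.

Without tangency conditions, the genus one numbers were found by Pandharipande \cite{P} in the plane and by Ionel \cite{I} in $\PP^r$; see also \cite{Z1}. Zinger treated genus two in $\PP^2$ and $\PP^3$ \cite{Z2} and genus three in $\PP^2$ \cite{Z3}. Counts in which the incidence points are fixed on $C$ are studied by Lian \cite{L}, and mixed counts in genus one in \cite{CDM}. With tangency conditions, the genus one numbers were found by Vakil \cite{V} in the plane and by Nguyen \cite{N} in $\PP^r$. Nguyen's recursions are explicit for $r\le5$. For larger $r$ they need further blowups, which are not carried out there.

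Theorem \ref{main} gives one formula for any combination of tangency conditions, incidence conditions and conditions at fixed points of $C$. It counts the maps of any degree to any $\PP^r$ whose image spans a $\PP^s$. We prove it for a general curve $C$ when
\[
g\le 8,\qquad\text{or}\qquad s\le3,\qquad\text{or}\qquad g\ge g_0(s),
\]
where $g_0(s)$ depends on $s$ alone. The case $g=1$ removes the bound $r\le5$ from Nguyen's count of elliptic curves. One would like to have no restriction at all, and we fall short of this. For $s\ge4$ and $9\le g<g_0(s)$ the formula is proved only under a transversality hypothesis on $C$, stated in Section 2.3. We do not estimate $g_0(s)$.

The idea is to degenerate every map by a one-parameter group of projectivities. In the limit $C$ is contracted, and rational tails appear at the base points of a flag of linear series. Section 3 counts the tails and Section 4 counts the flags. Section 5 shows that, on a general curve, flags with prescribed base points move in the expected dimension. For a single subseries this is a theorem of Farkas \cite{F}. Cela and Lian have a related theorem for toric surfaces, and point out the need for such statements in higher dimension \cite{CL}. Section 6 assembles the formula.

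Compactifying the projective group to count curves of fixed moduli goes back to Aluffi and Faber \cite{AF}, and Lian \cite{L} uses complete collineations over the space of linear series. We use the toroidal compactifications of De Concini and Procesi \cite{DP}. The generating polynomial of the tails resembles the tropical potential of Gross \cite{Gr}. Section 5 starts from the infinitesimal method of Arbarello and Cornalba \cite{AC}, and in large genus it uses hyperbolic surfaces of large systole \cite{KS}.

\section{Definitions and notations}

We work over $\mathbb C$. Cycles and cohomology have rational coefficients, and we pass freely between stacks of stable maps and their coarse spaces.

\subsection{Maps and constraints}
Fix $d\ge1$ and $1\le s\le r$. Let $C$ be a smooth projective curve of genus $g$, with canonical class $K$, on which all Petri maps are injective. A general curve is such a \emph{Petri curve} \cite{Gi}. Then $G^s_d(C)$ is smooth of pure dimension $\rho=g-(s+1)(g-d+s)$, and by the pencil trick
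\begin{equation}\label{pencil}
h^0(A)\ge2\quad\Longrightarrow\quad h^0(K-2A)=0 .
\end{equation}
Let $M$ be the space of maps $C\to\PP^r$ of degree $d$ whose image spans a $\PP^s$. It is smooth of dimension $\rho+(s+1)(r+1)-1$. A \emph{constraint} $\Delta$ requires a map
\begin{itemize}
\item to be tangent to $\Delta(0)$ general hyperplanes;
\item to meet $\Delta(i)$ general linear spaces of codimension $i$, for $1\le i\le r$;
\item to send $e$ general points of $C$ into general linear spaces of codimensions $b_1,\dots,b_e$, where $1\le b_i\le r$.
\end{itemize}
We assume $\Delta(0)+\sum_{i\ge1}(i-1)\Delta(i)+\sum b_i=\dim M$. We write $\#(M,\Delta)$ for the number of maps satisfying $\Delta$, each taken with a choice of a point of $C$ for every tangency and incidence.

\subsection{Classes on families of maps}
Let $T$ be the diagonal torus acting on $\PP^s$, with fixed points $e_0,\dots,e_s$. The equivariant hyperplane class $H$ restricts to $t_j$ at $e_j$. Let $\eta$ be the class of a point of $C$. For a family $\pi$ of nodal curves mapping to $C\times\PP^s$, with dualizing class $\omega$, put
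\[
\mathcal T=\pi_*(H^2+H\omega),\quad \mathcal H_i=\pi_*H^i,\quad \mathcal L_b=\pi_*(H^b\eta),\quad
\gamma=u_0\mathcal T+\sum_{i=1}^r u_i\mathcal H_i .
\]
The $u_i$ are formal variables. Contracting unstable components does not change these classes.

\subsection{Flags of sections}
Let $\Fl$ be the flag bundle over $G^s_d(C)$. Its points are flags $V_0\subset\dots\subset V_s\subset H^0(L)$ with $\dim V_j=j+1$. Put $y_j=-c_1(V_j/V_{j-1})$, using a Poincar\'e bundle trivialized along a point of $C$.

A \emph{pattern} is a nonzero integer vector $m=(m_0\ge\dots\ge m_s\ge0)$, and $|m|=\sum m_j$. At each zero of $V_0$, the orders of vanishing of the spaces $V_j$ form a pattern. The list $\mm=(m^1,\dots,m^k)$ of these patterns is the \emph{type} of the flag; it satisfies $\sum_a m^a_0=d$. Define
\[
D_\mm=\Big\{(V_\bullet,p_1,\dots,p_k): V_j\subset H^0\big(L(-\textstyle\sum_a m_j^ap_a)\big)\text{ for all }j\Big\}\subset \Fl\times C^k .
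\]
This is the zero scheme of a section of a bundle of rank $\sum|m^a|$, and it is finite over $\Fl$. Let $D^\circ_\mm$ be the open part where the $p_a$ are distinct and the patterns are exactly the $m^a$.

We call the Petri curve $C$ \emph{regular} for $(s,d)$ if every $D_\mm^\circ$ is empty or generically reduced of pure dimension $\dim\Fl-\sum(|m^a|-1)$. Then $D^\circ_\mm$ is dense in $D_\mm$, since $\sum(|m^a|-1)$ increases when points merge or a pattern grows. Also, base point free series are then dense in $G^s_d(C)$.

\section{Counting rational tails}

The numbers of this section do not depend on $C$. Let $Q_m$ be the space of tuples of monic polynomials $P_j(z)$ of degrees $m_j$ such that the roots of $P_0$ have sum zero. It is an affine space of dimension $|m|-1$, with origin $P_j=z^{m_j}$. For $\lambda\in(\mathbb C^*)^s$ and $P\in Q_m$ without a common root we have the map
\begin{equation}\label{model}
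z\longmapsto[P_0(z):\lambda_1P_1(z):\dots:\lambda_sP_s(z)].
\end{equation}
Let $\mathfrak C=\{0=w_0\le w_1\le\dots\le w_s\}\subset\mathbb R^s$, where $w_j$ stands for the order of vanishing of $\lambda_j$. A unimodular cone $\sigma\subset\mathfrak C$ of dimension $s$ defines a toric variety $\mathbb A_\sigma\cong\mathbb A^s$. The $\lambda_j$ are regular on it and vanish at its fixed point $0$. Let $\Gamma_m$ be the closure of the family \eqref{model} in
\[
Q_m\times\mathbb A_\sigma\times\overline M_{0,0}(\PP^1\times\PP^s,(1,m_0)).
\]

\begin{lemma}\label{fan}
There is a projective unimodular subdivision $\Xi$ of $\mathfrak C$ such that $\Gamma_m\to\mathbb A_\sigma$ is flat for every maximal cone $\sigma$ and every pattern with $m_0\le d$.
\end{lemma}
\begin{proof}
Compactify $Q_m$ to a projective space. The closures of the fibres over $(\mathbb C^*)^s$ form one torus orbit in a Hilbert scheme. Choose $\Xi$ to refine, for each $m$, the fan of the normalized orbit closure.
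\end{proof}

Fix such a $\Xi$. The fibre of $\Gamma_m$ over $0\in\mathbb A_\sigma$ has pure dimension $|m|-1$. Let $B^\sigma_m$ be the part of its fundamental cycle that lies over the origin of $Q_m$. It is complete and $T$-invariant. Its points contract $\PP^1$ to $e_0$ and have one tree of rational curves, the \emph{tail}, attached at $z=0$. Define
\[
c_m^\sigma=\int_{B^\sigma_m}\exp(\gamma+2u_0t_0)\in\mathbb Q[t][[u]].
\]

We now give a recursion for $c_m^\sigma$. Let $R=R_0\sqcup\dots\sqcup R_s$ with $|R_j|=m_j$, and for $n\ge0$ let $I=R\sqcup\{1,\dots,n\}$. Let $\mathcal B$ be the fan of rooted metric trees with unbounded leaves labelled by $I$. Its coordinates are the distances $v_{bc}\ge0$ from the root to the point where the paths to $b$ and $c$ separate. With $v_{bb}=\infty$, put
\[
h_b=t_0-\min_j\Big(w_j+\sum_{c\in R_j}v_{bc}\Big)\quad(b\in I),\qquad
\psi_i=\max_{c\in R}v_{ic}\quad(1\le i\le n).
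\]
Choose a unimodular subdivision $\Theta$ of $\mathcal B\times\mathfrak C$ on whose cones these minima and maxima are linear. For a cone $\tau\in\Theta$, define a $\mathbb Q[t]$-linear bracket on formal products of piecewise linear functions as follows. Let $\langle1\rangle_\tau$ be $1$ if $\tau$ is maximal and $0$ otherwise, and let
\begin{equation}\label{rec}
\langle\varphi\cdot\Pi\rangle_\tau=\bar\ell\,\langle\Pi\rangle_\tau+\sum_{\tau'}(\varphi-\ell)(\nu_{\tau'})\,\langle\Pi\rangle_{\tau'} .
\end{equation}
Here $\tau'$ runs over the cones obtained by adding one ray to $\tau$, and $\nu_{\tau'}$ is the primitive generator of that ray. The function $\ell(v,w)$ is any linear function equal to $\varphi$ on $\tau$, and $\bar\ell$ is its value at $v=0$, $w_j=t_0-t_j$.

\begin{proposition}\label{tails}
For a general $w\in\sigma$,
\[
c^\sigma_m=\frac1{\prod m_j!}\sum_{n\ge0}\frac1{n!}\sum_\tau|\det\tau|
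\Big\langle e^{u_0(t_0-\sum_{b\in R}h_b)}\prod_{i=1}^n\Big(u_0h_i(h_i+\psi_i)+\sum_{l=1}^ru_lh_i^l\Big)\Big\rangle_\tau .
\]
The inner sum is over the $s$-dimensional cones of $\Theta$ containing a point $(v,w)$ with all $v_{bc}>0$, and $\det\tau$ is the determinant of the projection of the lattice of $\tau$ to $\mathbb Z^s$.
\end{proposition}

Each coefficient in $u$ involves only finitely many $n$.

\begin{proof}
Consider the Fulton--MacPherson space of points $z_b\in\mathbb A^1$, $b\in I$, with $\sum_{R_0}z_b=0$. Its boundary has normal crossings and cone complex $\mathcal B$, where $v_{bc}$ is the order of $z_b-z_c$. So $\Theta$ defines a smooth toroidal modification $Y$ of its product with $\mathbb A_{\mathfrak C}$. The closed stratum $Y_\tau$ is a point if $\tau$ is maximal, and it is complete if $\tau$ occurs in the sum. A piecewise linear function defines an invariant boundary divisor. An integral linear function $\ell$ defines the divisor of a monomial in the $z_b-z_c$ and the $\lambda_j$, and this has equivariant class $\bar\ell$. Hence \eqref{rec} computes equivariant integrals over $Y_\tau$.

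Mark the roots $z_b$, $b\in R_j$, of each $P_j$, and close up \eqref{model} among stable marked maps. This space has degree $\prod m_j!$ over $\Gamma_m$, and the $n$-th fibre power of its universal curve is birational to $Y$. On a common model, evaluation at $z_b$ pulls $H$ back to $h_b$, by \eqref{model}. A subtree carrying no root would be contracted, because the $P_j/P_0$ would have no zeros or poles on the corresponding disc. So there is no such subtree. Hence over $\mathbb A^1$ the logarithmic dualizing sheaf $\omega^{\log}$ is generated by the forms $dz/(z-z_c)$, $c\in R$, and its class at $z_i$ is $\psi_i$. On $B_m^\sigma$ the contracted $\PP^1$ contributes $-t_0$ to $\mathcal T$, so
\[
\mathcal T+2t_0=t_0-\sum_{b\in R}h_b+\pi^{\rm tail}_*(H^2+H\omega^{\log}).
\]

Thus the $n$-th term of the exponential is the integral of the displayed product over a limit cycle. This cycle is the part of the limit of the fibres over $\lambda=\epsilon^w$, $\epsilon\to0$, on which all $z_b$ vanish. Limits commute with proper pushforward, so we may compute on $Y$. A limit point lies in an open stratum whose cone has an interior point over $w$. As $w$ is general, that cone has an $s$-dimensional face $\tau$ with the same property. Transversally to $Y_\tau$, the equation $\lambda=\epsilon^w$ is monomial up to units and has $|\det\tau|$ solutions. So the limit is $\sum|\det\tau|\,Y_\tau$, as in the displacement rule of \cite{FS}. Finally, all $z_b$ vanish on $Y_\tau$ exactly when all $v_{bc}$ are positive inside $\tau$.
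\end{proof}

\begin{example}\label{line}
Let $s=1$, $k=m_0-m_1$, and $u_i=0$ for $i\ge1$. If $k=0$, rescaling $z$ does not change the map, and $c_m=0$. If $k>0$, then $B_m$ covers $k$ times the space of rational functions of degree $m_0$ with a marked point of ramification index $k$ over $e_0$. The class $\mathcal T$ is the sum of the classes $H$ at the branch points. Hurwitz's genus zero formula gives
\[
c_m=\frac{k^{k+1}m_0^{m_1-2}}{k!\,m_1!}\;e^{(k+1)u_0t_0}\Big(\frac{e^{u_0t_0}-e^{u_0t_1}}{t_0-t_1}\Big)^{|m|-1}.
\]
\end{example}

\section{Counting flags of sections}

The next statement extends the formula of de Jonqui\`eres \cite[VIII.5]{ACGH} to flags. Given a type $\mm$, put $n_j=d-\sum_a m^a_j$. Extend $\mm$ to a list $m^1,\dots,m^N$ by adding $n_j$ copies of the $j$-th unit vector, for $1\le j\le s$. Let $\eta_a$ be the point class on the $a$-th factor of a power of $C$.

\begin{proposition}\label{dJ}
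Let $C$ be regular and let $F$ be a polynomial in $y_0,\dots,y_s,\eta_1,\dots,\eta_k$. Then $\prod n_j!\int_{D_\mm}F$ is the coefficient of $\eta_1\cdots\eta_N$ in
\[
F\cdot\prod_{i<j}(y_j-y_i)\cdot\det\Big(\sum_{a=1}^N(m^a_i-m^a_0)(m^a_j-m^a_0)\eta_a\Big)_{1\le i,j\le s}^{\,g},
\qquad y_j=\sum_{a=1}^Nm^a_j\eta_a .
\]
\end{proposition}
\begin{proof}
Choose an effective divisor $A$ of large degree, and let $E$ be the bundle on $\mathrm{Pic}^d(C)$ with fibres $H^0(L(A))$. In the product of $C^k$ with the bundle of flags $V_0\subset\dots\subset V_s\subset E$, the class of $D_\mm$ is the product over $j$ of the Euler classes of
\[
\mathrm{Hom}\big(V_j/V_{j-1},\,L(A)|_{A+\sum_a m^a_jp_a}\big).
\]
An integral over $\PP(E/V_{j-1})$ equals the integral over $\PP(E)$ of the same expression times $\prod_{i<j}(y_j-y_i)$. So we may replace the flag bundle by the fibre power $\PP(E)^{s+1}$ if we insert $\prod_{i<j}(y_j-y_i)$.

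In $C^k\times\PP(E)$, the $j$-th Euler class is the class of $C^k\times\Sym^{n_j}C$. Ordering the residual points gives an integral over $C^N$, in which $y_j=\sum m_j^a\eta_a$. The fibre product over $\mathrm{Pic}^d(C)$ contributes the pullback of the point class of $\mathrm{Jac}(C)^s$ under $p\mapsto(\sum_a(m^a_j-m^a_0)p_a)_j$.

Let $\delta_l,\delta_l'$, $1\le l\le g$, be a symplectic basis of $H^1(C)$. The pullback is
\[
\prod_{l=1}^g\prod_{j=1}^s\Big(\sum_a(m^a_j-m^a_0)\delta_{l,a}\Big)\Big(\sum_a(m^a_j-m^a_0)\delta'_{l,a}\Big).
\]
A monomial contributes only if each $\delta_{l,a}$ occurs together with $\delta'_{l,a}$, and their product is $\eta_a$. For each $l$ these monomials add up to the determinant, by the Cauchy--Binet formula.
\end{proof}

\section{Flags of sections on a general curve}

\begin{theorem}\label{regular}
For each $s$ there is an integer $g_0(s)$ with the following property. If $g\le8$, or $s\le3$, or $g\ge g_0(s)$, then for each $d$ a general curve of genus $g$ is regular for $(s,d)$. Every curve of genus at most one is regular.
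\end{theorem}

\subsection{Relations}
Let $\pi:\CC\to Z$ be a family of Petri curves of genus $g\ge2$ over a smooth variety, with surjective Kodaira--Spencer map. A \emph{relation of length $n$} on it consists of effective divisors $E_1\le\dots\le E_n$ supported on disjoint sections, together with
\[
f_j\in H^0(\OO(E_j)),\qquad \omega_j\in H^0(\omega_\pi(-E_j)).
\]
On each fibre we require that $f_0=1,f_1,\dots,f_n$ be linearly independent, that $\omega_n\ne0$, and that $\sum\omega_j\,df_j=0$. Clearly $n\ge2$. We shrink $Z$ whenever convenient.

\begin{lemma}\label{exists}
Curves of genus at most one are regular. If a general curve of genus $g\ge2$ is not regular for $(s,d)$, there is a relation of length $n\le s$. It can be chosen so that every first order change of $f_n$ in $H^0(C,\OO(E_n))$, with the pointed curve and the other $f_j$ fixed, comes from a tangent vector of $Z$.
\end{lemma}
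\begin{proof}
Fix a type and put $E_j=\sum_a(m^a_0-m^a_j)p_a$. Divide a basis adapted to the flag by its first element. This exhibits an open part of the scheme of tuples $(p_a,\ f_j\in H^0(\OO(E_j)))$ as a principal bundle over $D^\circ_\mm$, with group the Borel subgroup of $PGL_{s+1}$.

The obstruction to extending the $f_j$ along $\xi\in H^1(T_C(-\sum p_a))$ is
\[
(\xi\cdot df_j)_j\in\bigoplus_{j=1}^sH^1(\OO(E_j)).
\]
So $D^\circ_\mm$ is smooth of the expected dimension wherever the motions of the points $p_a$ surject onto this sum. For $g\le1$ the sum is zero, since $\deg E_j>0$.

Now suppose surjectivity fails along a whole component of the universal scheme of tuples, and that this component dominates $M_g$. Let $Z$ be an \'etale chart of the reduced component, away from the other components and with the $h^0(E_j)$ constant. Then $Z$ has the last property in the statement. By Serre duality there are $\omega_j$, not all zero, such that $\sum\omega_jdf_j$ annihilates the motions of the points. It also annihilates the image of $T_zZ$. Together these span $H^1(T_C(-\sum p_a))$, so $\sum\omega_jdf_j=0$. Take for $n$ the last index with $\omega_n\neq0$.
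\end{proof}

\begin{lemma}\label{quadric}
On a fibre of a relation, there is no nonzero quadratic form $G$ such that $G(f_0,\dots,f_n)=0$ and $\omega_j=\phi\,\partial_jG(f)$ for $1\le j\le n$, with $\phi$ a meromorphic differential.
\end{lemma}
\begin{proof}
Suppose there is one. By Euler's formula $\omega_0:=\phi\,\partial_0G(f)=-\sum_{j\ge1} f_j\omega_j$ is holomorphic. So $f_i\omega_j$ is holomorphic for $0\le i\le j\le n$, and this remains true after a triangular change of the basis $f_0,\dots,f_n$. By symmetric Gaussian elimination, starting from the last variable, such a change brings $G$ to the form $\sum X_iX_j$, summed over disjoint pairs $i\le j$.

Since the $f_j$ are independent, $G$ is irreducible. So there are two pairs $(i,j)$ and $(i',j')$, say with $i'<i$. Now $\omega_j$ and $\omega_{j'}$ are nonzero constant multiples of $\phi f_i$ and $\phi f_{i'}$. Hence $\phi f_i^2$, $\phi f_if_{i'}$ and $\phi f_{i'}^2$ are holomorphic. This contradicts \eqref{pencil} for the pencil $f_i/f_{i'}$.
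\end{proof}

Using differentials on the total space $\CC$, put
\[
\alpha=\sum_j\omega_j\otimes df_j .
\]
This has at most logarithmic poles along the sections, and its vertical part is zero. So it is a holomorphic section of $\omega_\pi\otimes\pi^*\Omega_Z$, and it gives maps $\alpha:T_zZ\to H^0(C,K)$. Let $\kappa\le g$ be their generic rank.

Let $\Phi=(f_1,\dots,f_n,\omega_1/\omega_n,\dots,\omega_{n-1}/\omega_n)$. After shrinking $Z$, this is a morphism $\CC\to(\PP^1)^{2n-1}$. We have $\alpha=\omega_n\Phi^*\vartheta$ for the contact form $\vartheta=dX_n+\sum_{j<n}Y_jdX_j$. Let $v,v'$ be vector fields in $\ker\alpha$, lifted locally to $\CC$, and let $\partial$ be a vertical vector field. Cartan's formula gives
\[
\alpha([v,v'])=-\omega_n\,d\vartheta(\Phi_*v,\Phi_*v'),\qquad d\vartheta(\Phi_*v,\Phi_*\partial)=0 .
\]
Tangent vectors of $Z$ define sections of the normal sheaf $N_\Phi$ of $\Phi|_C$. Let $N\subset N_\Phi$ be the subsheaf generated by a subspace of $\ker\alpha$. By these formulas $\rk N\le2n-4$, and $\alpha([v,v'])$ defines a skew form
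\begin{equation}\label{beta}
\beta:N\otimes N\longrightarrow K .
\end{equation}

\begin{lemma}\label{leaf}
Pull the relation back by a submersion $Z_1\to Z$. Suppose $\alpha$ vanishes on a holomorphic foliation of $Z_1$. Let $\CC'\to Z'$ be the family over a small piece of a general leaf, with central fibre $C$. Then there is a space $A\subset H^0(\CC',\omega_\pi)$ of dimension $\kappa$ that injects into $H^0(C,K)$, such that the functions $\nu/\omega_n$, $\nu\in A$, are locally constant on the general fibres of $\Phi|_{\CC'}$.
\end{lemma}
\begin{proof}
In coordinates $b_l$ transverse to the leaves, $\alpha=\sum\nu_l\,db_l$. The $\nu_l|_C$ span the image of $\alpha$. We have $\Phi^*d\vartheta=\sum d(\nu_l/\omega_n)\wedge db_l$. Contracting with a vector $v\in T\CC'\cap\ker d\Phi$ gives $v(\nu_l/\omega_n)=0$ for all $l$. Take for $A$ the span of $\kappa$ suitable $\nu_l$.
\end{proof}

\subsection{Relations with few differentials}

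\begin{proposition}\label{small}
In any relation, the $\omega_j$ span a space of dimension at least $4$ on the general fibre, and $g\ge9$.
\end{proposition}
\begin{proof}
If $\omega_j=\sum_{i>j}c_i\omega_i$, replace $f_i$ by $f_i+c_if_j$ and drop the index $j$. So we may assume that the $\omega_j$ are independent. If $n\ge4$, then $h^0(E_2)\ge3$ and $h^1(E_2)\ge3$, so $g\ge9$. It remains to exclude $n\le3$.

Replace $Z$ by its product with the group of substitutions $f_j\mapsto\sum_{0\le i\le j}c_{ji}f_i$, acting contragrediently on the $\omega_j$. The maps $f=[f_0:\dots:f_n]$ then depend on at least $3g-3+n(n+3)/2$ parameters. A very general one is birational onto its image. Otherwise the image would be rational, since a very general curve is not a nontrivial cover of a curve of positive genus. Then $E_n-2A$ would be effective for some pencil $A$, against \eqref{pencil}.

We use the lemma of Arbarello and Cornalba \cite{AC}: at a general point of a family of maps birational onto their images, no tangent vector gives a nonzero torsion section of the normal sheaf. It follows that the image of $\ker\alpha$ in $H^0(N_f/\mathrm{torsion})$ has dimension at least $3g-3+n(n+3)/2-\kappa>0$. This image lies in the subbundle of rank $n-2$ annihilated by $(\omega_j)$. Hence $n=3$, and the dimension is at least $3g+6-\kappa\ge2g+6$.

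Let $N$ be the sheaf generated by $\ker\alpha$, taken modulo torsion. Then $h^0(N)\ge2g+6$. If $\beta\ne0$, then $N$ has rank two and $\det N\subset K$. A general section exhibits $N$ as an extension of $\det N$ by $\OO$, so $h^0(N)\le g+1$. Thus $\beta=0$, and $\ker\alpha$ is a foliation.

Apply Lemma \ref{leaf}, and enlarge $A$ by the four sections $\omega_3f_j$. On $\CC'$ we have $\sum\omega_jdf_j=0$, and the image curves move. So $f|_{\CC'}$ has rank two, and the $\omega_j/\omega_3$ are locally functions of $f$. Therefore the map $\phi:\CC'\dashrightarrow\PP(A^*)$ has rank two. Moving to a general fibre, we may assume it is a morphism.

The Zariski closure of its image is a surface. Indeed, let $N'$ be the line bundle generated by $T_zZ'$ in the normal sheaf of $\phi|_C$ modulo torsion. It has positive degree. If a form of degree $l$ pulls back to a section vanishing to order exactly $j$ along $C$, its leading term is a nonzero section of $\phi^*\OO(l)\otimes N'^{-j}$. So the pullbacks of the forms of degree $l$ span $O(l^2)$ dimensions.

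Let $\Sigma$ be a resolution of this surface and $\NN$ the pullback of $\OO(1)$. Then $h^0(\NN)\ge\max(\kappa,4)$. A very general curve $C$ of the leaf maps birationally onto a nef curve in $\Sigma$, and $K-\NN|_C$ is effective. Its normal line bundle has at least $3g+6-\kappa>g$ sections, so it is nonspecial. This gives
\[
-K_\Sigma\cdot C\ge2g+7-\kappa,\qquad \NN\cdot C\le2g-2 .
\]
Hence $K_\Sigma+t\NN$ is not pseudoeffective if $t>0$ and $t(2g-2)<2g+7-\kappa$.

For such a $t$, the minimal model program for $K_\Sigma+t\NN$ contracts $\Sigma$ to a plane or to a ruled surface. The pullback $R$ of a line satisfies $t\,\NN\cdot R<3$ in the first case. The pullback $R$ of a fibre satisfies $t\,\NN\cdot R<2$ in the second. The base of the ruling is rational, because the curves of the leaf dominate it and have at least $3g-3-\kappa>0$ moduli. By \eqref{pencil}, $\NN-2R$ is not effective. Restricting to two members of $|R|$ gives
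\[
\kappa\le h^0(\NN)\le2(\NN\cdot R+1).
\]
Since $\kappa\le g$, we may take $t=1/2$, and we get $\kappa\le12$. Now $2\kappa\le g+12$, so we may take $t=3/4$, and we get $\kappa\le8$. So we may take $t=1$.

In the plane case $|\NN|$ is then a system of conics. It has a base point in the plane, as $\NN-2R$ is not effective, and we project from that point. So in both cases there is a map $q:\Sigma\to\PP^1$ whose general fibre is rational of $\NN$-degree at most one. The bundle $q_*\NN$ has rank at most two, at least four sections, and no summand of degree two or more. Hence it is $\OO(1)^2$, and its four sections satisfy a quadratic equation $G(f)=0$ on $\CC'$. As $f|_{\CC'}$ has rank two, the $\omega_j$ are proportional to the $\partial_jG(f)$. This contradicts Lemma \ref{quadric}.
\end{proof}

\subsection{Large genus}
The \emph{slopes} of a bundle are those of its Harder--Narasimhan filtration. The next estimate follows the limit multiplicity argument of DeGeorge and Wallach \cite{DW}.

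\begin{lemma}\label{bergman}
Suppose the hyperbolic metric of $C$ has injectivity radius at least $\iota$. If all slopes of $F$ are at most $g-1$, then
\[
h^0(F)\le\frac{(g-1)\rk F}{2\log\cosh(\iota/2)} .
\]
\end{lemma}
\begin{proof}
We may assume $F$ is stable of slope $\mu$. By \cite{NS} it has a projectively flat metric with curvature proportional to the area form. On the unit disc covering $C$, the squared norm in a suitable holomorphic frame is $|\zeta(z)|^2(1-|z|^2)^{\mu/(g-1)}$. The exponent is at most $1$, the function $|\zeta|^2$ is subharmonic, and the area form is $4(1-|z|^2)^{-2}dx\,dy$. Integrating over the embedded disc $|z|<\tanh(\iota/2)$ gives
\[
8\pi\log\cosh(\iota/2)\,\|\zeta(p)\|^2\le\|\zeta\|_{L^2}^2
\]
for every section $\zeta$ and every $p\in C$. So an orthonormal basis of sections satisfies $\sum_i\|\zeta_i(p)\|^2\le\rk F/(8\pi\log\cosh(\iota/2))$. Now integrate over $C$, which has area $4\pi(g-1)$.
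\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Lemma \ref{exists} and Proposition \ref{small} settle $g\le8$ and $s\le3$. Fix $s$, and suppose that relations as in Lemma \ref{exists} exist for a sequence $g\to\infty$. We pass to subsequences freely.

In every large genus there are hyperbolic surfaces of systole greater than $c\log g$, with $c>0$ fixed \cite{KS}. They form an open set of $M_g$ in the classical topology, so we may choose our general points of $Z$ over it. By Lemma \ref{bergman} there is an integer $l_0=o(g)$ such that, on these curves,
\begin{equation}\label{weak}
h^0(F)<l_0\quad\text{if $\rk F\le2s$ and all slopes of $F$ are at most $g-1$.}
\end{equation}

\smallskip\noindent\textbf{Step 1: a foliation.}
For general points $q_1,q_2,\ldots\in C$, let $U_l\subset\ker\alpha$ consist of the vectors whose sections of $N_\Phi$ vanish at $q_1,\dots,q_l$. Let $N_l$ be the subsheaf they generate. The ranks decrease with $l$, so $\rk N_l=\rk N_{l+l_0}$ for some $l\le2sl_0$. Fix this $l$ and put $N=N_l$.

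All slopes of $N/\mathrm{torsion}$ exceed $g-1$. Otherwise its semistable quotient of least slope would have fewer than $l_0$ sections. Then $U_{l+l_0}$ would map to zero in that quotient, against the equality of ranks. It follows that the form \eqref{beta} vanishes on $N$. By duality and \eqref{weak}, we also have $h^1(N)<l_0$.

On an open subset $Z_1$ of the fibre power $\CC^l$, the spaces $U_l$ form the distribution $\ker\alpha\cap\ker d(\Phi^l)$. It is involutive because $\beta$ vanishes on $N$. Let $\CC'\to Z'$, $C$ and $A$ be as in Lemma \ref{leaf}. The Kodaira--Spencer map of $Z'$ has corank at most $\kappa+2sl=\kappa+o(g)$.

Let $P$ be the image of $T\CC'|_C$ under $d\Phi$. It is a bundle of rank at most $2s-3$ and an extension of $N$ by $T_C$. The Kodaira--Spencer classes of $Z'$ die in $H^1(P)$, so $h^1(P)\le\kappa+o(g)$. Let $Q$ be a quotient bundle of $P$ of least slope $\mu$. By Riemann--Roch,
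\begin{equation}\label{slope}
(g-1-\mu)\rk Q\le h^1(Q)\le\kappa+o(g).
\end{equation}

\smallskip\noindent\textbf{Step 2: orders of vanishing.}
Let $W$ be a finite-dimensional space of sections of a line bundle $\mathcal M$ on $\CC'$. Suppose that their ratios to a section not vanishing identically on $C$ are locally functions of $\Phi$. If $\mu>0$ and $x\in C$ is general, we claim that every basis $(\nu_i)$ of $W$ satisfies
\begin{equation}\label{osc}
\frac1{\dim W}\sum_i\mathrm{mult}_x\,\nu_i\le\frac{\deg\mathcal M|_C}{\mu},
\end{equation}
where multiplicities are taken on $\CC'$.

Let $W_j$ be the kernel of the map from $W\otimes\OO_C$ to the jets of order $j-1$ on $\CC'$. Taking leading terms embeds $W_j/W_{j+1}$ in $\Sym^j\Omega_{\CC'}|_C\otimes\mathcal M$. The image lies in the subbundle $\Sym^jP^*\otimes\mathcal M$, since it does so at a general point, where $\Phi$ has constant rank. Hence the slope of $W_j/W_{j+1}$ is at most $\deg\mathcal M|_C-j\mu$. The degrees of these quotients add up to zero, and \eqref{osc} follows.

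Moreover the ranks of these quotients are at most $\rk\Sym^jP$. So a bound on the right side of \eqref{osc} gives a bound on $\dim W$.

\smallskip\noindent\textbf{Step 3: $\kappa$ is bounded.}
If $\mu/g$ is bounded below by a positive constant, apply Step 2 to $A$. Otherwise we may assume $\mu\le o(g)$, and we derive a contradiction.

By \eqref{slope}, $Q$ is a line bundle of degree $o(g)$ and $\kappa=g-o(g)$. Since $Q$ is not a quotient of $N$, we have $Q=T_C(R)$ with $R$ effective of degree $2g+o(g)$. Each $v\in T_zZ'$ has a unique lift to a meromorphic section of $T\CC'|_C$ that maps to zero in $Q$. In local coordinates this lift is $v+\xi_v(x)\partial_x$. The polar parts of $\xi_v$ form an element of $H^0(T_C(R)/T_C)$ which represents the Kodaira--Spencer class of $v$ up to sign. These classes span $2g-o(g)$ dimensions. So the polar parts fill a subspace of codimension $o(g)$.

For a section $\nu\,dx$ of $\omega_\pi$, its Lie derivative along the lift is
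\[
L_v\nu=\big(v(\nu)+(\xi_v\nu)'\big)\,dx .
\]
Let $J$ be the subsheaf of the first jet bundle $J^1(\omega_\pi)|_C$ generated by $A$. Its rank is at most $\rk P+1<2s$. If the poles of $\xi_v$ are bounded by an effective divisor $R'$, then $L_v$ is a homomorphism $J\to K(2R')$.

Choose effective divisors $R_0\le\dots\le R_{2s}\le R$ of degrees $d_i=\lfloor(20s)^{i-2s}g\rfloor$. Let $J_i\subset J$ be the term of the Harder--Narasimhan filtration with slopes at least $g-1+2d_i$. Then $J_i=J_{i+1}$ for some $i$. By \eqref{weak},
\[
\dim\mathrm{Hom}\big(J_{i+1},K(2R_{i+1})\big)<l_0,\qquad h^0(J/J_i)<4sd_i+l_0 .
\]
By the first inequality there is a $v$ with $L_v|_{J_i}=0$ whose polar divisor $R'\le R_{i+1}$ has degree $d_{i+1}-o(g)$. By the second, the $\nu\in A$ whose jets lie in $J_i$ form a space of dimension at least $g-4sd_i-o(g)$. For these $\nu$ we have $L_v\nu=0$, so $\xi_v\nu$ has no poles and $\nu|_C$ vanishes on $R'$. Clifford's theorem gives $h^0(K-R')\le g-\frac12\deg R'$. Thus $d_{i+1}\le8sd_i+o(g)$, which is false.

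\smallskip\noindent\textbf{Step 4: a quadric.}
Now \eqref{slope} gives $\mu\ge g-o(g)$. By Lemma \ref{exists} the image of $\alpha$ contains $\omega_nH^0(\OO(E_n))$. So $h^0(E_n)\le\kappa$, and $\deg E_n\le g+O(1)$.

Apply \eqref{osc} to $V=\langle f_0,\dots,f_n\rangle\subset H^0(\CC',\OO(E_n))$. The right side is at most $1+o(1)$. Since $n\le s$, the average multiplicity of any basis is at most $1$ for large $g$. The rank of $f|_{\CC'}$ is at most $n-1$, because $\sum\omega_jdf_j=0$ on $\CC'$. It follows that the rank is $n-1$, and that $V$ has a basis $1,x_1,\dots,x_{n-1},y$ with multiplicities $0,1,\dots,1,2$.

The quadratic monomials in this basis have average multiplicity $2$. Locally $y$ is a function of the $x_i$, with some quadratic part $q(x)$. Replacing the monomial $1\cdot y$ by $1\cdot y-q(x)$ raises the average by a fixed positive amount. If $\Sym^2V$ injected into $H^0(\CC',\OO(2E_n))$, this would contradict \eqref{osc} for large $g$. So a nonzero quadratic form $G$ satisfies $G(f)=0$ on $\CC'$. As $f|_{\CC'}$ has rank $n-1$, the $\omega_j$ are proportional to the $\partial_jG(f)$. This contradicts Lemma \ref{quadric}.
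\end{proof}

\section{Counting curves with fixed complex structure in $\PP^r$}

For a maximal cone $\sigma$ of $\Xi$, define the polynomial
\[
U^\sigma=x_1+\dots+x_s+\sum_m c_m^\sigma\,x_0^{m_0}\cdots x_s^{m_s},
\]
where $m$ runs over the patterns with $m_0\le d$. With $\theta_j=x_j\,\partial/\partial x_j$, put
\[
Y_j=\theta_jU^\sigma,\qquad \Hess U^\sigma=\det\big((\theta_i-\theta_0)(\theta_j-\theta_0)U^\sigma\big)_{1\le i,j\le s}.
\]
Let $\chi_1,\dots,\chi_s$ be the linear forms dual to the primitive generators of $\sigma$, and put $\mathsf e_\sigma(z)=\prod_i\chi_i(z_0-z_1,\dots,z_0-z_s)$. Expanding in powers of $x$, define
\[
\mathcal I(t_0,\dots,t_s)=e^{(2g-2)u_0t_0}\sum_\sigma\,[x_0^d\cdots x_s^d]\;
\frac{(\Hess U^\sigma)^g\prod_{i<j}(Y_j-Y_i)}{\mathsf e_\sigma(t+Y)}
\prod_{i=1}^e\Big(t_0^{b_i}+\frac{\partial U^\sigma}{\partial u_{b_i}}\Big).
\]

\begin{theorem}\label{main}
Let $C$ be a general curve of genus $g$, where $g\le8$, or $s\le3$, or $g\ge g_0(s)$. More generally, let $C$ be any curve that is regular for $(s,d)$. Then for every constraint $\Delta$,
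\[
\#(M,\Delta)=\prod_{i=0}^r\Big(\frac{\partial}{\partial u_i}\Big)^{\Delta(i)}\bigg|_{u=0}\ \sum_{i_0,\dots,i_s}
\frac{\mathcal I(t_{i_0},\dots,t_{i_s})}{\prod_{j=0}^s\prod_{l\notin\{i_0,\dots,i_j\}}(t_{i_j}-t_l)} .
\]
Here $i_0,\dots,i_s$ are distinct, and all indices $i_j$ and $l$ lie in $\{0,\dots,r\}$. The right side does not depend on $t_0,\dots,t_r$.
\end{theorem}

The function $1/\mathsf e_\sigma$ is additive under subdivision of $\sigma$. So in a computation one may use any unimodular fan on whose maximal cones the needed coefficients in Proposition \ref{tails} do not depend on $w$.

We first construct a compactification for $r=s$. The fan $\Xi$ defines a smooth projective compactification of $PGL_{s+1}$, equivariant on both sides \cite{DP}, \cite[Ch.~6]{BK}. Let $\mathbb X\to G^s_d(C)$ be the associated bundle. It contains $M$ as a dense open set. We use the following standard description of it.

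Each maximal cone $\sigma$ gives a closed stratum $\Fl\times\Fl(\mathbb C^{s+1})$, and these strata contain all the $T$-fixed points. Any adapted basis at a point of $\Fl$ extends to an adapted frame $\zeta_0,\dots,\zeta_s$ on a neighbourhood $O$ such that
\begin{equation}\label{chart}
[\zeta_0:\lambda_1\zeta_1:\dots:\lambda_s\zeta_s]
\end{equation}
defines a slice $O\times\mathbb A_\sigma$ in $\mathbb X$. The product of this slice with the unipotent group opposite to the coordinate flag is open in $\mathbb X$. Since $\lambda_j/\lambda_0$ is a ratio of coordinates on the lines $(V_j/V_{j-1})\otimes e_j$ and $V_0\otimes e_0$, the normal bundle of the stratum has Euler class $\mathsf e_\sigma(t+y)$.

Let $X$ be the closure of $M$ in $\mathbb X\times\overline M_g(C\times\PP^s,(1,d))$. For $r>s$, let $X_r$ be the bundle with fibre $X$ over the Grassmannian of $s$-planes in $\PP^r$, and put $X_s=X$.

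\begin{lemma}\label{enum}
We have $\displaystyle\#(M,\Delta)=\int_{X_r}\mathcal T^{\Delta(0)}\prod_{i\ge1}\mathcal H_i^{\Delta(i)}\prod_i\mathcal L_{b_i}$.
\end{lemma}
\begin{proof}
Each condition is the vanishing of a section of a bundle on the universal curve. For a tangency the section is the relative first jet of the equation of the hyperplane, and the Euler class is $H(H+\omega)$. So the integral is the degree of an Euler class on a fibre power of the universal curve.

A general hyperplane meets a given stable map transversally at smooth points. So for each point of $X_r$, a tangency imposes at least one condition on the hyperplane. Likewise the other conditions impose at least $i-1$ and $b_i$ conditions on their data. Hence, for general data, no solution lies over $X_r\setminus M$.

By regularity, the pairs (map, hyperplane) with contact of order at least three have codimension at least two. So do the pairs in which the hyperplane contains the curve. Such pairs do not occur in a solution either. Away from them, the universal scheme of solutions is smooth of the expected dimension, as one sees by moving the linear spaces and the points of tangency. By generic smoothness, its general fibre is reduced.
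\end{proof}

Let $X_\sigma$ be the cycle obtained by intersecting $X$ with the fixed locus $\Fl\times\{\text{coordinate flag}\}$ in the stratum of $\sigma$.

\begin{lemma}\label{limit}
Let $\mathrm{gl}$ be the rational map that attaches tails at the points $p_a$ to the constant map $C\to e_0$. Then
\[
X_\sigma=\sum_{\mm}\frac1{k!}\,\mathrm{gl}_*\big([D_\mm]\times B^\sigma_{m^1}\times\dots\times B^\sigma_{m^k}\big),
\]
where the sum is over ordered types.
\end{lemma}
\begin{proof}
Take a flag $o$ of type $\mm$. Choose the frame so that, at $o$, the section $\zeta_j$ vanishes to order exactly $m^a_j$ at each $p_a$. Shrink $O$ in the classical topology. On a disc around $p_a$, Weierstrass preparation gives
\[
\zeta_j=\epsilon_{aj}(z)\,P_{aj}(z-z_a),
\]
where $\epsilon_{aj}$ has no zeros and $P_a\in Q_{m^a}$. This defines a map $\mathbf P:O\to\prod_aQ_{m^a}$, whose scheme-theoretic fibre over the origin is a neighbourhood of $(o,p)$ in $D_\mm$.

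Let $\Gamma$ be the pullback by $\mathbf P$ of the fibre product of the $\Gamma_{m^a}$ over $\mathbb A_\sigma$. It is proper over $O\times\mathbb A_\sigma$, and it is an isomorphism over a dense open set. It carries a family of stable maps extending \eqref{chart}. Over the $a$-th disc, translate the family of $\Gamma_{m^a}$ by $z_a$ and multiply its $j$-th coordinate by $\epsilon_{aj}$. Away from the zeros of $\zeta_0$, use \eqref{chart} itself. So the part of $X$ over the slice is the bimeromorphic image of the main component of $\Gamma$.

In particular the fibre of $X$ over $(o,0)$ has dimension at most $\sum(|m^a|-1)$. By regularity, the intersection defining $X_\sigma$ is therefore proper, and each of its components dominates the image of a component of some $D_\mm$. At a general point of such a component, $\mathbf P$ is a submersion, again by regularity. There $\Gamma$ is flat over $\mathbb A_\sigma$ by Lemma \ref{fan}, and it has only the main component. The part of its fibre cycle over $0$ that lies over $D_\mm$ is $D_\mm\times\prod B^\sigma_{m^a}$. The units $\epsilon_{aj}$ move each tail by an element of $T$, and this preserves $B^\sigma_{m^a}$. The factor $1/k!$ removes the ordering of the points.
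\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{regular} we may assume that $C$ is regular. Push the equivariant class $e^\gamma\prod\mathcal L_{b_i}$ forward from $X$ to the smooth variety $\mathbb X$. Apply the localization formula there and on the Grassmannian. The denominators in the theorem are the tangent weights of the variety of flags $\PP^0\subset\dots\subset\PP^s$ in $\PP^r$. So by Lemma \ref{enum} it suffices to show that
\begin{equation}\label{goal}
\mathcal I=\sum_\sigma\int_{X_\sigma}\frac{e^\gamma\prod\mathcal L_{b_i}}{\mathsf e_\sigma(t+y)} .
\end{equation}

Use Lemma \ref{limit}. Where the points $p_a$ collide, separate them by contracted rational components, so that the glued family is defined everywhere. The contracted part has $H=t_0$, and $\omega$ has degree $2g-2+k$ on it. Writing $(a)$ for classes pulled back from $B^\sigma_{m^a}$, we get
\[
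\gamma=(2g-2)u_0t_0+\sum_a(\gamma^{(a)}+2u_0t_0),\qquad \mathcal L_b=t_0^b+\sum_a\eta_a\mathcal H_b^{(a)} .
\]

Now apply Proposition \ref{dJ}, treating each added unit vector as a tail with $c=1$ and $\mathcal H_b=0$. Apart from the exponential, the integrand is a power series in sums $\sum_a\eta_a\varphi^{(a)}$, where $\varphi$ is one of $m_j$, $(m_i-m_0)(m_j-m_0)$ and $\mathcal H_b$. In a product of $N$ such sums, the coefficient of $\eta_1\cdots\eta_N$ is a sum over the bijections between the factors and the points. This cancels the factor $1/(k!\prod n_j!)$, and leaves an independent choice of a vector $m$ for each factor. The chosen vectors must add up to $(d,\dots,d)$.

So summing over the types amounts to replacing the three kinds of sums by
\[
\theta_jU^\sigma,\qquad(\theta_i-\theta_0)(\theta_j-\theta_0)U^\sigma,\qquad\partial U^\sigma/\partial u_b,
\]
and taking the coefficient of $x_0^d\cdots x_s^d$. This is \eqref{goal}.
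\end{proof}

\begin{corollary}\label{ell}
Let $(E,o)$ be an elliptic curve and let $d\ge2$. For every $r$, the characteristic numbers of elliptic curves of degree $d$ in $\PP^r$ with $j$-invariant $j(E)$ are obtained from Theorem \ref{main}, with $g=1$, $s=\min(r,d-1)$, $e=1$ and $b_1=1$, by dividing by $d\,|\mathrm{Aut}(E,o)|$.
\end{corollary}
\begin{proof}
The curve $E$ is regular. The space of all maps $E\to\PP^r$ of degree $d$ is irreducible, and its general member spans a $\PP^s$. An unparametrized map has $d$ points on a general hyperplane, and each of them can be identified with $o$ in $|\mathrm{Aut}(E,o)|$ ways.
\end{proof}

Some hypothesis on $C$ is needed in Theorem \ref{main}. In genus three, each hyperflex of the canonical quartic lowers the number of plane curves through points \cite{AF,Z3}. To remove the restriction on $(g,s)$ for general curves, it would suffice to exclude the relations of Lemma \ref{exists} that have four or more independent differentials.

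We finish with two examples that can be done by hand from Example \ref{line}. Put $t=t_0-t_1$ and $q=e^{-u_0t}$, and set $u_i=0$ for $i\ge1$.

\begin{example}
For $g=1$, $d=2$, $s=1$, $e=1$ and $b_1=1$, we find $\mathcal I=e^{4u_0t_0}(1-2q)/t^2$. Each incidence with a linear space of codimension two multiplies this by $2(t_0+t_1)$. For general $j$, and starting from three tangencies, Corollary \ref{ell} gives $12,48,75$ in $\PP^2$ and $96,384,840,1200,1470$ in $\PP^3$. These agree with Tables 7 and 10 of \cite{N}. In $\PP^r$, the number of such double covers of lines tangent to $2r+1$ hyperplanes is
\[
\frac12\Big(16^r-\sum_{i=0}^r\binom{2r+1}{i}3^i\Big).
\]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$r$&2&3&4&5&6&7\\ \hline
Number&75&1470&26355&452298&7573566&124929948\\ \hline
\end{tabular}

\smallskip
Table 1. Degree two, fixed $j$-invariant, tangency conditions only.
\end{center}
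\end{example}

\begin{example}
For $g=3$, $d=3$, $r=s=1$ and $e=0$, we find $\mathcal I=e^{10u_0t_0}(28-64q+36q^2)/t^3$. So a general curve of genus three has
\[
2\,(28\cdot5^4-64\cdot4^4+36\cdot3^4)=8064
\]
maps of degree three to $\PP^1$ that are branched over four given general points.
\end{example}

\begin{thebibliography}{ACGH}
\bibitem[AF]{AF} P. Aluffi, C. Faber, \emph{Linear orbits of smooth plane curves}, J. Algebraic Geom. 2 (1993).
\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981).
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem[CDM]{CDM} A. Cela, E. Dawson, H. Markwig, \emph{Tropically counting planar elliptic curves with fixed skeleton}, arXiv:2612.22717.
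\bibitem[CL]{CL} A. Cela, C. Lian, \emph{Complete quasimaps to $\mathrm{Bl}_{\PP^s}(\PP^r)$}, arXiv:2505.14672.
\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{Complete symmetric varieties II}, Adv. Stud. Pure Math. 6 (1985).
\bibitem[DW]{DW} D. DeGeorge, N. Wallach, \emph{Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$}, Ann. of Math. 107 (1978).
\bibitem[F]{F} G. Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.
\bibitem[FS]{FS} W. Fulton, B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).
\bibitem[Gi]{Gi} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982).
\bibitem[Gr]{Gr} M. Gross, \emph{Mirror symmetry for $\PP^2$ and tropical geometry}, Adv. Math. 224 (2010).
\bibitem[I]{I} E. Ionel, \emph{Genus one enumerative invariants in $\PP^n$ with fixed $j$ invariant}, Duke Math. J. 94 (1998).
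\bibitem[KS]{KS} M. Katz, S. Sabourau, \emph{Logarithmic systolic growth for hyperbolic surfaces in every genus}, arXiv:2407.02041.
\bibitem[L]{L} C. Lian, \emph{Degenerations of complete collineations and geometric Tevelev degrees of $\PP^r$}, arXiv:2308.00046.
\bibitem[NS]{NS} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).
\bibitem[N]{N} D. Nguyen, \emph{Characteristic numbers of elliptic curves with fixed $j$-invariant}, arXiv:1111.6295.
\bibitem[P]{P} R. Pandharipande, \emph{Counting elliptic plane curves with fixed $j$-invariant}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem[V]{V} R. Vakil, \emph{Recursions for characteristic numbers of genus one plane curves}, Ark. Mat. 39 (2001).
\bibitem[Z1]{Z1} A. Zinger, \emph{Enumeration of one-nodal rational curves in projective spaces}, arXiv:math/0204236.
\bibitem[Z2]{Z2} A. Zinger, \emph{Enumeration of genus-two curves with a fixed complex structure in $\PP^2$ and $\PP^3$}, arXiv:math/0201254.
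\bibitem[Z3]{Z3} A. Zinger, \emph{Enumeration of genus-three plane curves with a fixed complex structure}, arXiv:math/0203058.
\end{thebibliography}
\end{document}
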